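\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Prob}[1]{\mathbb{P}\left(#1\right)}
\DeclareMathOperator{\EE}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\Large The Matrix-valued Chernoff Bound Fails for Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The average of $O(\log d)$ independent $d\times d$ matrices of bounded spectral norm is close to its mean. We prove that this is false for tensors of order four in the injective norm. We construct $n=\Omega(\log^2 d/\log\log d)$ symmetric tensors $T_1,\dots,T_n\in(\RR^d)^{\otimes 4}$ of norm at most one such that
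\[
\Big\|\sum_{i=1}^n \alpha_iT_i\Big\|\ \geq\ (1-o(1))\sum_{i=1}^n|\alpha_i|\qquad\text{for all }\alpha\in\RR^n.
\]
Hence no Ahlswede--Winter inequality with a polynomial dimensional factor holds for tensors. The type-$2$ constant of the injective norm, which is $\Theta(\sqrt{\log d})$ for matrices, is at least $(\log d)^{1-o(1)}$ in every order $r\geq4$. The construction combines random Pauli matrices with short random fingerprints.

We also show that the dimension-free Chernoff bound for samples of low rank fails in order four, even if the samples are selected and weighted optimally. For martingales the failure grows with the order: tensors of order $2^k$ can require $\Omega_k(\log^k d)$ samples, so no fixed power of $\log d$ suffices for all orders. Whether a polylogarithmic bound holds in each fixed order remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many randomized algorithms in linear algebra replace a long sum of matrices by the average of a few sampled terms. They are efficient because the number of samples hardly depends on the dimension. If $M_1,\dots,M_t$ are independent copies of a random symmetric $d\times d$ matrix $M$ with $\EE M=0$ and $\norm{M}\leq 1$, then the inequality of Ahlswede and Winter~\cite{AW} (see also~\cite{Tro12}) gives
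\begin{equation}\label{eq:AW}
\Prob{\Big\|\frac1t\sum_{i=1}^tM_i\Big\|>\eps}\ \leq\ 2d\exp(-c\eps^2t),
\end{equation}
where $c>0$ is an absolute constant. Thus $O(\log d/\eps^2)$ samples suffice.

For samples of low rank even the logarithm of the dimension disappears. Suppose that $M$ is positive semi-definite, $\norm{M}\leq\gamma$ and $\norm{\EE M}\leq1$. Rudelson and Vershynin~\cite{RV} showed that $t=O(\gamma\log\gamma)$ samples give constant accuracy when $M$ has rank one. Magen and Zouzias~\cite{MZ} extended this to every rank up to $t$, in their work on approximate matrix multiplication.

Higher moments of a distribution, hypergraphs and polynomials are described by tensors, and there the role of the spectral norm is played by the injective norm
\[
\norm{T}=\max\{\,T(x_1,\dots,x_r)\ :\ \norm{x_1}=\dots=\norm{x_r}=1\,\}.
\]
In this paper we ask whether the bounds above remain true for tensors of a fixed order $r$. Their proofs use traces of powers, which are not available when $r\geq3$. One can unfold a tensor into a matrix, but this may increase its norm by a power of $d$.

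Two special cases are well understood. Samples $x^{\otimes r}$ of even order satisfy the same bound as rank-one matrices~\cite{GR}, and there are sharp estimates for Gaussian tensors with independent entries~\cite{Boe,DW}. The general case was studied by Bandeira, Gopi, Jiang, Lucca and Rothvoss~\cite{BGJLR}. They consider the \emph{type-$2$ constant} $\mathcal{C}_r(d)$, the least number such that
\begin{equation}\label{eq:type}
\EE\Big\|\sum_i\xi_iT_i\Big\|^2\ \leq\ \mathcal{C}_r(d)^2\sum_i\norm{T_i}^2
\end{equation}
for all finite families $T_i\in(\RR^d)^{\otimes r}$, where the $\xi_i$ are independent random signs. For matrices $\mathcal{C}_2(d)=\Theta(\sqrt{\log d})$~\cite{TJ,LPP}. For tensors they prove $\mathcal{C}_r(d)=O_r(d^{1/2-1/(2r)}\log d)$; see~\cite{Lat} for an earlier related estimate and~\cite{Ade} for the removal of the logarithm. It is conjectured that $\mathcal{C}_r(d)$ is polylogarithmic~\cite[Conjecture~16]{Rand}. As far as we know, the best lower bound has been $\Omega(\sqrt{\log d})$, which comes from diagonal matrices. In particular it was possible that Ineq.~\eqref{eq:AW} holds for tensors as it stands, with $d^{O(r)}$ in place of $2d$.

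We show that it does not. For matrices the logarithm is needed because a unit vector can encode $\log_2d$ bits in such a way that each bit is read by a bounded quadratic form. No encoding does much better; this is essentially Nayak's bound for quantum random access codes~\cite{Nay}. We give an encoding of nearly $\log^2d$ bits in which each bit is read by a bounded \emph{quartic} form. Our tool is a family of matrices with two competing properties: no vector is correlated with more than one member, and yet many members contain commuting factors.

\begin{lemma}\label{lem:family}
Let $m$ be a sufficiently large even integer, $D=2^{m+1}$ and $K=m^{20}$. There are a finite set $\cA$, a map $\phi:\cA\to\{\pm1\}^{m/2}$, and for each $a\in\cA$ a symmetric $D\times D$ matrix $P_a$ with $P_a^2=I$ and a symmetric $2K\times2K$ matrix $R_a$ having $1$ as an eigenvalue, such that the following hold:
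\begin{enumerate}[(i)]
\item For all unit vectors $x,y\in\RR^D\otimes\RR^{2K}$,
\[
\sum_{a\in\cA}\ip{x}{(P_a\otimes R_a)y}^2\ \leq\ 1+\frac1m .
\]
\item For every $h\leq m/4$ and all $\sigma_1,\dots,\sigma_h\in\{\pm1\}^{m/2}$ there are $a_1,\dots,a_h\in\cA$ such that $\phi(a_\ell)=\sigma_\ell$ for each $\ell$ and the matrices $P_{a_1},\dots,P_{a_h}$ commute.
\end{enumerate}
\end{lemma}

By part (\textit{i}), the quartic form $\sum_a\phi_i(a)\ip{x}{(P_a\otimes R_a)x}^2$ is bounded, and it reads the bit $\phi_i(a)$ from any eigenvector of $P_a\otimes R_a$ with eigenvalue $\pm1$. By part (\textit{ii}), $h$ strings can be stored with a \emph{single} copy of the large space $\RR^D$, because commuting matrices have a common eigenvector. Only the small space $\RR^{2K}$ has to be repeated. We therefore store $hm/2$ bits in dimension $2^{m+O(h\log m)}$, and the choice $h\approx m/\log m$ gives our main result.

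\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that the following holds for every sufficiently large $d$. There are $n\geq c\log^2d/\log\log d$ symmetric tensors $T_1,\dots,T_n\in(\RR^d)^{\otimes4}$ with $\norm{T_i}\leq1$, and a unit vector $x_\sigma\in\RR^d$ for each $\sigma\in\{\pm1\}^n$, such that
\begin{equation}\label{eq:code}
\sigma_i\,T_i(x_\sigma,x_\sigma,x_\sigma,x_\sigma)\ \geq\ 1-\frac{C}{\log d}\qquad\text{for all $\sigma$ and $i$.}
\end{equation}
In particular, $\norm{\sum_i\alpha_iT_i}\geq(1-C/\log d)\sum_i|\alpha_i|$ for every $\alpha\in\RR^n$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:family} and the theorem are proved in the Appendix.
\end{proof}

\begin{remark}[What remains open]
Theorem~\ref{thm:main} does not refute the conjecture in~\cite{Rand}, which allows any power of the logarithm. It shows that the power is at least twice the one for matrices. We do not know whether $\log^2d$ is the truth for independent samples, or whether Ineq.~\eqref{eq:AW} already fails in order three.
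\end{remark}

The ingredients of Lemma~\ref{lem:family} come from quantum information. The $P_a$ are random Pauli matrices. That they satisfy part (\textit{i}) up to a factor polynomial in $m$ is a consequence of Liu's restricted isometry theorem~\cite{Liu}. We include a short proof, which uses the matrix multiplicative weights argument for learning a quantum state~\cite{ACHKN}. This polynomial loss is larger than the factor that we want to gain, and the purpose of the $R_a$ is to remove it. They are built from nearly orthogonal vectors, as in quantum fingerprinting~\cite{BCWW}. The use of codes to obtain lower bounds for tensor norms goes back to Bri\"et, Naor and Regev~\cite{BNR}. Their examples come from locally decodable codes and concern spaces such as $\ell_3$, not Euclidean spaces.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|l|c|c|}
\hline
\multicolumn{4}{|c|}{Samples Needed for Constant Accuracy}\\ \hline
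\emph{Order} & \emph{Samples} & \emph{Number of samples} & \emph{Source}\\ \hline\hline
$2$ & bounded, i.i.d.\ or martingale & $\Theta(\log d)$ & \cite{AW,Tro12}\\ \hline
$r$ & bounded, i.i.d. & $O_r(d^{1-1/r}\log^2d)$ & \cite{BGJLR}\\ \hline
$4$ & bounded, i.i.d. & $\Omega(\log^2d/\log\log d)$ & Theorem~\ref{thm:indep}\\ \hline
$2^k$ & bounded, martingale & $\Omega_k(\log^kd)$ & Theorem~\ref{thm:mart}\\ \hline\hline
$2$ & non-negative, rank at most $\gamma$ & $O(\gamma\log\gamma)$ & \cite{MZ}\\ \hline
$4$ & non-negative, rank one & $O(\gamma\log\gamma)$ & \cite{GR}\\ \hline
$4$ & non-negative, rank at most $\gamma$ & $\Omega(\gamma\log^2\gamma/\log\log\gamma)$ & Theorem~\ref{thm:lowrank}\\ \hline
\end{tabular}
\caption{Worst-case bounds. The first four rows assume mean zero and $\norm{M}\leq1$. The last three assume $\norm{M}\leq\gamma$ and $\norm{\EE M}\leq1$.}
\end{table}

In Section~\ref{sec:indep} we deduce lower bounds for Hoeffding and Khintchine inequalities. In Section~\ref{sec:lowrank} we show that low rank does not restore the matrix bound. In Section~\ref{sec:mart} we turn to martingales, where a second construction gains a further logarithm each time the order is doubled.

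\section{Preliminaries and Definitions}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. Logarithms are to base two, and $\ln$ is the natural logarithm. A tensor $T\in(\RR^d)^{\otimes r}$ is identified with an $r$-linear form on $\RR^d$, and we abbreviate $T(x,\dots,x)$ to $T(x)$. The symbol $\norm{\cdot}$ denotes the injective norm, which is the Euclidean norm for vectors and the spectral norm for matrices. We call $T$ \emph{non-negative} if $T(x)\geq0$ for every $x$. The \emph{rank} of $T$ is the least number of terms $v_1\otimes\dots\otimes v_r$ that sum to $T$; it is at most $d^r$.

Averaging $T$ over the permutations of its arguments gives its \emph{symmetrization}, which has the same values $T(x)$ and no larger norm. Padding with zeros raises the dimension, and $T\mapsto T\otimes e_1$ raises the order. Both are linear isometries.

For matrices $B_1,\dots,B_N$ and $\beta>0$ we will use the equivalence
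\begin{equation}\label{eq:dual}
\Big\|\sum_a\alpha_aB_a\Big\|^2\leq\beta\norm{\alpha}^2\ \ \forall\alpha
\quad\Longleftrightarrow\quad
\sum_a\ip{x}{B_ay}^2\leq\beta\norm{x}^2\norm{y}^2\ \ \forall x,y .
\end{equation}
Both sides say that the trilinear form $\sum_a\alpha_a\ip{x}{B_ay}$ has norm at most $\sqrt\beta$. If the $B_a$ are symmetric, it is enough to verify the right side for $x=y$.

The \emph{Pauli matrices} on $\CC^{2^m}$ are the $m$-fold Kronecker products of
$\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&-\mathrm{i}\\\mathrm{i}&0\end{smallmatrix}\right)$.
They are Hermitian involutions and form an orthogonal basis of the $2^m\times2^m$ matrices. They can be indexed by $w\in\FF_2^{2m}$ so that two of them commute exactly when $[w,w']=0$, where $[\cdot,\cdot]$ is the standard symplectic bilinear form. We identify $\CC^{2^m}$ with $\RR^D$, $D=2^{m+1}$, and denote the resulting real symmetric involutions by $W_w$. A \emph{density matrix} is a positive semi-definite matrix of trace one. Every $D\times D$ density matrix $\rho$ satisfies
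\begin{equation}\label{eq:parseval}
4^{-m}\sum_{w}\big(\tr\rho W_w\big)^2\ \leq\ 2^{-m}.
\end{equation}
For $\rho=uu^\top$ this is Parseval's identity in the Pauli basis, and the general case follows by convexity.

Besides the scalar inequalities of Chernoff, Hoeffding and McDiarmid, we use the following two known results.

\begin{lemma}\label{lem:series}
Let $B_1,\dots,B_N$ be $p\times p$ matrices, let $\xi_1,\dots,\xi_N$ be independent uniform signs, and let $Z=\norm{\sum_i\xi_iB_i}$.
\begin{enumerate}[(i)]
\item \cite[Theorem~4.1.1]{Tro15} If $\norm{\sum_iB_iB_i^\top}\leq v$ and $\norm{\sum_iB_i^\top B_i}\leq v$, then $\EE Z\leq\sqrt{2v\ln(2p)}$.
\item \cite[Theorem~6.10]{BLM} If $\sum_i\ip{x}{B_iy}^2\leq v_*$ for all unit vectors $x,y$, then for every $\theta>0$ we have $\Prob{Z>\EE Z+\theta}\leq\exp(-\theta^2/(8v_*))$.
\end{enumerate}
\end{lemma}
Part (\textit{ii}) is the concentration inequality for convex Lipschitz functions of independent variables in $[-1,1]$; by~\eqref{eq:dual}, $Z$ is a $\sqrt{v_*}$-Lipschitz function of $\xi$.

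\begin{lemma}[Subspace Johnson--Lindenstrauss lemma~\cite{Sar,MZ}]\label{lem:jl}
There are constants $c_1>0$ and $c_2>1$ with the following property. Let $V\subseteq\RR^p$ be a subspace of dimension $q$, let $0<\eps<1/3$, and let $G$ be a $t\times p$ matrix with independent uniform entries $\pm1/\sqrt t$. With probability at least $1-c_2^q\exp(-c_1\eps^2t)$, every $v\in V$ satisfies $|\norm{Gv}^2-\norm{v}^2|\leq\eps\norm{v}^2$.
\end{lemma}

\section{Applications}\label{sec:apps}

The statements of this section are proved in Section~\ref{sec:proofs}.

\subsection{Sums of Independent Tensors}\label{sec:indep}

The first consequence of Theorem~\ref{thm:main} is that the extra logarithm is present at every level of accuracy.

\begin{theorem}\label{thm:indep}
Let $d$ be sufficiently large and let $n=\Omega(\log^2d/\log\log d)$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}[(i)]
\item For every $r\geq4$, $\ \mathcal{C}_r(d)\geq\frac45\sqrt n=\Omega\big(\log d/\sqrt{\log\log d}\big)$.
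\item There is a random symmetric tensor $M\in(\RR^d)^{\otimes4}$ with $\EE M=0$ and $\norm{M}\leq1$ whose i.i.d.\ copies satisfy, for every $t\geq1$,
\[
\Prob{\Big\|\frac1t\sum_{j=1}^tM_j\Big\|\geq\frac15\min\Big\{1,\sqrt{\frac nt}\Big\}}\ \geq\ 1-e^{-\min\{t,n\}/32}.
\]
\item Suppose that Ineq.~\eqref{eq:AW} holds for symmetric tensors of order four, with some constant $c>0$ and with a function $F(d)$ in place of $2d$. Then $F(d)\geq d^{\,\Omega(\log d/\log\log d)}$.
\end{enumerate}
\end{theorem}

By part (\textit{ii}), accuracy $\eps<1/5$ requires $\Omega(\log^2d/(\eps^2\log\log d))$ samples.

\begin{remark}
The non-commutative Khintchine inequality~\cite{LPP} replaces $\sum_i\norm{T_i}^2$ in Ineq.~\eqref{eq:type} by a smaller variance parameter. Its natural analogue for symmetric tensors of order four is the maximum of $\sum_i\norm{T_i(x,y,z,\cdot)}^2$ over unit vectors $x,y,z$. This is at most $\sum_i\norm{T_i}^2$, so part (\textit{i}) also rules out that inequality with a factor $O(\sqrt{\log d})$. Our examples have a large sum for \emph{every} choice of signs, so choosing the signs carefully does not help either.
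\end{remark}

\subsection{Samples of Low Rank}\label{sec:lowrank}

For matrices, the bound $O(\gamma\log\gamma)$ passes from rank one to any rank up to the number of samples~\cite{MZ}. In order four the rank-one bound is still true~\cite{GR}, but the extension is not. The obstruction applies to every method of selecting and weighting the samples.

\begin{theorem}\label{thm:lowrank}
There is a constant $c>0$ such that for every sufficiently large integer $\gamma$ there is a random symmetric non-negative tensor $M$ of order four with the following properties.
\begin{enumerate}[(i)]
\item $\norm{\EE M}\leq1$, and every tensor in the support of $M$ has norm at most $\gamma$ and rank at most $\gamma$.
\item If $Y$ is a linear combination of at most $c\gamma\log^2\gamma/\log\log\gamma$ tensors from the support of $M$, then $\norm{Y-\EE M}\geq1/5$.
\end{enumerate}
\end{theorem}

\subsection{Martingales}\label{sec:mart}

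The standard proofs of Ineq.~\eqref{eq:AW} follow a potential function while the samples are added one at a time. They apply equally to martingale differences, that is, when $\EE[M_i\mid M_1,\dots,M_{i-1}]=0$; see~\cite{Tro12}. In this setting the tensor that reads a bit may depend on the earlier bits, which leads to the following notion.

An \emph{$(r,d,L,\delta)$-tree} consists of a tensor $T_\tau\in(\RR^d)^{\otimes r}$ with $\norm{T_\tau}\leq1$ for every string of signs $\tau$ of length less than $L$, and a unit vector $x_\sigma\in\RR^d$ for every $\sigma\in\{\pm1\}^L$, such that
\[
\sigma_i\,T_{(\sigma_1,\dots,\sigma_{i-1})}(x_\sigma)\ \geq\ 1-\delta\qquad\text{for all $\sigma$ and all $i\in[L]$}.
\]
The next lemma says that a whole tree of order $r$ can be placed on top of a tree of order $2r$ at the cost of a constant factor in the dimension.

\begin{lemma}\label{lem:concat}
Let $0<\delta\leq1/4$ and $p\geq d$. If there are an $(r,d,L,\delta)$-tree and a $(2r,p,L',2\delta)$-tree, then there is a $(2r,\kappa p,L+L',2\delta)$-tree, where $\kappa=O((r/\delta)^4)$ is a positive integer that depends only on $r/\delta$.
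\end{lemma}

Applying the lemma repeatedly multiplies the depth by about $\log d$ for each doubling of the order.

\begin{theorem}\label{thm:mart}
There is a constant $c>0$ such that the following holds for all $k\geq1$ and $d\geq2$. Let $L=\lfloor c\log d/k^2\rfloor^k$. There is a martingale difference sequence $M_1,\dots,M_L$ of symmetric tensors in $(\RR^d)^{\otimes2^k}$ with $\norm{M_i}\leq1$ such that, with probability one,
\[
\Big\|\frac1t\sum_{i=1}^tM_i\Big\|\ \geq\ \frac12\qquad\text{for every }t\in[L].
\]
\end{theorem}

For $k=1$ this matches the matrix bound. For general $k$ it shows that there are no absolute constant $A$ and function $f$ such that $f(r)\log^Ad$ samples suffice for martingales in every order $r$.

\begin{remark}
The theorem also limits the search for a tensor substitute for the Schatten norms. Suppose that a norm $N$ on $(\RR^d)^{\otimes 2^k}$ satisfies $\norm{T}\leq N(T)\leq\Delta\norm{T}$ and $\frac12\big(N(S+T)^2+N(S-T)^2\big)\leq N(S)^2+\lambda N(T)^2$. The martingale that we construct has increments $\pm T_\tau$, so induction gives $L^2/4\leq\EE N(\sum_iM_i)^2\leq\lambda\Delta^2L$. Hence $\lambda\Delta^2=\Omega_k(\log^kd)$. For matrices the Schatten norm of exponent $\log d$ achieves $\lambda\Delta^2=O(\log d)$.
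\end{remark}

\section{Proofs}\label{sec:proofs}

In Sections~\ref{sec:pf:indep} and~\ref{sec:pf:lowrank} the tensors $T_i$ and the vectors $x_\sigma$ are those of Theorem~\ref{thm:main}, and $d$ is large enough that $1-C/\log d\geq4/5$.

\subsection{Proof of Theorem~\ref{thm:indep} (Sums of Independent Tensors)}\label{sec:pf:indep}

\paragraph{Part (\textit{i}):}
Every choice of signs has $\norm{\sum_i\xi_iT_i}\geq\frac45n$, while $\sum_i\norm{T_i}^2\leq n$. This proves the claim for $r=4$. The isometry $T\mapsto T\otimes e_1$ extends it to larger $r$.

\paragraph{Part (\textit{ii}):}
Let $M=\xi T_J$, where $\xi$ is a uniform sign and $J$ is an independent uniform element of $[n]$. Then $\sum_{j\leq t}M_j=\sum_{i\leq n}Z_iT_i$, where $Z_i$ is the sum of the signs of the samples with index $i$. By Theorem~\ref{thm:main},
\[
\Big\|\frac1t\sum_{j=1}^tM_j\Big\|\ \geq\ \frac45X,\qquad\text{where }X=\frac1t\sum_{i=1}^n|Z_i|.
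\]
Set $\lambda=t/n$ and $\theta=\min\{1,\lambda^{-1/2}\}$. We have $\EE Z_i^2=\lambda$ and $\EE Z_i^4\leq\lambda+3\lambda^2$, so H\"older's inequality gives
\[
\EE|Z_i|\ \geq\ \frac{(\EE Z_i^2)^{3/2}}{(\EE Z_i^4)^{1/2}}\ \geq\ \frac{\lambda}{\sqrt{1+3\lambda}}\ \geq\ \frac{\lambda\theta}2 .
\]
Hence $\EE X\geq\theta/2$. Changing one sample changes $X$ by at most $2/t$. By McDiarmid's inequality, $\Prob{X<\theta/4}\leq\exp(-\theta^2t/32)$, and $\theta^2t=\min\{t,n\}$.

\paragraph{Part (\textit{iii}):}
Apply the assumed inequality to the tensor $M$ of part (\textit{ii}), with $t=n$ and $\eps=1/6$. For large $d$ this gives $1/2\leq F(d)\exp(-cn/36)$. \qed

\subsection{Proof of Theorem~\ref{thm:lowrank} (Samples of Low Rank)}\label{sec:pf:lowrank}

Apply Theorem~\ref{thm:main} with $d=\lfloor\gamma^{1/4}\rfloor$, so that $n=\Omega(\log^2\gamma/\log\log\gamma)$. Let $S$ be the symmetrization of the form $\ip{x_1}{x_2}\ip{x_3}{x_4}$. Then $\norm{S}\leq1$ and $S(x)=\norm{x}^4$. The tensors $F_i=(S+T_i)/2$ are symmetric and non-negative, and they have norm at most one.

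Take the orthogonal sum of $\gamma$ copies of $\RR^d$, which we call blocks. Let $F_i^{(b)}$ be a copy of $F_i$ that acts on block $b$ and vanishes on the others. Define $M=\gamma F_i^{(b)}$, with $(b,i)$ uniform in $[\gamma]\times[n]$.

\paragraph{Part (\textit{i}):}
Clearly $\norm{M}\leq\gamma$, and the rank of $M$ is at most $d^4\leq\gamma$. The mean $\EE M$ is the direct sum of $\gamma$ copies of $\frac1n\sum_iF_i$. For unit vectors $x_1,\dots,x_4$ with block components $x_j^{(b)}$,
\[
|(\EE M)(x_1,\dots,x_4)|\ \leq\ \sum_b\prod_{j=1}^4\big\|x_j^{(b)}\big\|\ \leq\ \sum_b\big\|x_1^{(b)}\big\|\,\big\|x_2^{(b)}\big\|\ \leq\ 1 .
\]

\paragraph{Part (\textit{ii}):}
Suppose that $Y$ uses at most $\gamma n/2$ tensors from the support. Some block contains at most $n/2$ of them. The restriction of $Y-\EE M$ to that block has the form $H=\sum_i\alpha_iF_i$, where $\alpha_i=-1/n$ for at least $n/2$ indices. Choose signs $\sigma_i$ with $\sigma_i\alpha_i=|\alpha_i|$. Since $S(x)=1$ on the unit sphere, Ineq.~\eqref{eq:code} gives
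\[
2\norm{H}\ \geq\ H(x_\sigma)-H(x_{-\sigma})\ =\ \frac12\sum_i\alpha_i\big(T_i(x_\sigma)-T_i(x_{-\sigma})\big)\ \geq\ \frac45\sum_i|\alpha_i|\ \geq\ \frac25 .
\]
Therefore $\norm{Y-\EE M}\geq\norm{H}\geq1/5$. \qed

\subsection{Proof of Theorem~\ref{thm:mart} (Martingales)}

\begin{proof}[Proof of Lemma~\ref{lem:concat}]
Set $\eta=\delta^2/(2r^2)$. We first find a bilinear map $B:\RR^d\times\RR^p\to\RR^{q}$, where $q=\lceil C_0\eta^{-2}\rceil p$ and $C_0$ is an absolute constant, such that
\begin{equation}\label{eq:bilinear}
(1-\eta)\norm{y}\norm{u}\ \leq\ \norm{B(y,u)}\ \leq\ \norm{y}\norm{u}\qquad\text{for all }y,u .
\end{equation}
Take a $1/4$-net of the unit sphere of $\RR^d$ with at most $9^d\leq9^p$ points. Apply Lemma~\ref{lem:jl} with accuracy $\eta/2$ to the subspace $y\otimes\RR^p$, for each point $y$ of the net. If $C_0$ is large, then $(9c_2)^p\exp(-c_1\eta^2q/4)<1$, so a single $q\times dp$ matrix $G$ works for all these subspaces. For each unit vector $u$, the quadratic form $y\mapsto\norm{G(y\otimes u)}^2-\norm{y}^2$ is at most $\eta/2$ in absolute value on the net, and hence at most $\eta$ on the sphere. Thus $B(y,u)=G(y\otimes u)/\sqrt{1+\eta}$ satisfies Ineq.~\eqref{eq:bilinear}. Let $\kappa=1+\lceil C_0\eta^{-2}\rceil$, so that $\RR^p\oplus\RR^q=\RR^{\kappa p}$.

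For a unit vector $y\in\RR^d$ write the polar decomposition $B(y,\cdot)=U_yS_y$. Here $U_y:\RR^p\to\RR^q$ is an isometry and $(1-\eta)I\preceq S_y\preceq I$. Define an isometry $E_y:\RR^p\to\RR^{\kappa p}$ by
\[
E_yu=\frac1{\sqrt2}\,(u,\,U_yu).
\]
Define also a bilinear map $\psi:\RR^{\kappa p}\times\RR^{\kappa p}\to\RR^d$, which does not depend on $y$, by
\[
\big\langle\psi\big((u,v),(u',v')\big),\,z\big\rangle=\ip{B(z,u)}{v'}+\ip{B(z,u')}{v}\qquad\text{for all }z\in\RR^d .
\]
By Ineq.~\eqref{eq:bilinear} and the Cauchy--Schwarz inequality, $\norm{\psi(x,x')}\leq\norm{x}\norm{x'}$. If $x=E_yu$ for a unit vector $u$, then $\ip{\psi(x,x)}{y}=\ip{S_yu}{u}\geq1-\eta$, and therefore
\begin{equation}\label{eq:readout}
\norm{\psi(x,x)-y}\ \leq\ \sqrt{2\eta}\ =\ \delta/r .
\end{equation}
So $y$ can be recovered approximately from $x$ without knowing $u$. Once $y$ is known, $u=E_y^\top x$ is recovered exactly.

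Let $(T_\tau,y_\sigma)$ be the given tree of order $r$, and let $(T'_{\tau'},u_{\sigma'})$ be the given tree of order $2r$. For $\sigma\in\{\pm1\}^L$ and $\sigma'\in\{\pm1\}^{L'}$ set $x_{(\sigma,\sigma')}=E_{y_\sigma}u_{\sigma'}$. For $\tau$ of length less than $L$ and $\tau'$ of length less than $L'$ set
\begin{align*}
\widetilde T_\tau(x_1,\dots,x_{2r})&=T_\tau\big(\psi(x_1,x_2),\dots,\psi(x_{2r-1},x_{2r})\big),\\
\widetilde T_{(\sigma,\tau')}(x_1,\dots,x_{2r})&=T'_{\tau'}\big(E_{y_\sigma}^\top x_1,\dots,E_{y_\sigma}^\top x_{2r}\big).
\end{align*}
All these tensors have norm at most one. Let $x=x_{(\sigma,\sigma')}$. Replacing the $r$ arguments of $T_\tau$ one at a time and using Ineq.~\eqref{eq:readout}, we get $|\widetilde T_\tau(x)-T_\tau(y_\sigma)|\leq\delta$. Moreover $\widetilde T_{(\sigma,\tau')}(x)=T'_{\tau'}(u_{\sigma'})$. Hence each of the $L+L'$ signs is read with error at most $2\delta$.
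\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mart}]
Set $\delta_j=2^{j-k-1}$. The ratio $2^j/\delta_j=2^{k+1}$ does not depend on $j$; let $\kappa=2^{O(k)}$ be the corresponding integer from Lemma~\ref{lem:concat}. Let $h=\lfloor c\log d/k^2\rfloor$, with $c$ small enough that $\kappa^{kh}\leq d$. We may assume $h\geq1$. We claim that for $j=0,\dots,k$ there is a $(2^j,\kappa^{jh},h^j,\delta_j)$-tree.

For $j=0$ take the linear form $T(x)=x$ on $\RR$ and the vectors $x_{\pm1}=\pm1$. Suppose that the claim holds for some $j<k$. A single unit vector is a $(2^{j+1},\kappa^{jh},0,\delta_{j+1})$-tree. Starting from it, apply Lemma~\ref{lem:concat} $h$ times, each time with the same tree of order $2^j$. Each application multiplies the dimension by $\kappa$, adds $h^j$ to the depth, and leaves the error at $\delta_{j+1}$. This proves the claim for $j+1$.

After padding with zeros and symmetrizing we have a $(2^k,d,L,1/2)$-tree of symmetric tensors. Let $\xi=(\xi_1,\dots,\xi_L)$ consist of independent uniform signs, and set $M_i=\xi_iT_{(\xi_1,\dots,\xi_{i-1})}$. These are martingale differences of norm at most one, and $M_i(x_\xi)\geq1/2$ for every $i$. Evaluating the average at $x_\xi$ completes the proof.
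\end{proof}

{\small
\begin{thebibliography}{BCWW01}

\bibitem[ACH$^+$18]{ACHKN}
S.~Aaronson, X.~Chen, E.~Hazan, S.~Kale, and A.~Nayak.
Online Learning of Quantum States.
In \emph{Advances in Neural Information Processing Systems}, 2018.

\bibitem[Ade25]{Ade}
I.~Aden-Ali.
On the Injective Norm of Sums of Random Tensors and the Moments of Gaussian Chaoses.
arXiv:2503.10580, 2025.

\bibitem[AW02]{AW}
R.~Ahlswede and A.~Winter.
Strong Converse for Identification via Quantum Channels.
\emph{IEEE Transactions on Information Theory}, 48(3):569--579, 2002.

\bibitem[BCWW01]{BCWW}
H.~Buhrman, R.~Cleve, J.~Watrous, and R.~de~Wolf.
Quantum Fingerprinting.
\emph{Physical Review Letters}, 87(16):167902, 2001.

\bibitem[BDL$^+$26]{Rand}
A.~S. Bandeira, D.~Dmitriev, K.~Lucca, P.~Nizi\'c-Nikolac, and A.~R\"odder.
Randomstrasse101: Open Problems of 2025.
arXiv:2603.29571, 2026.

\bibitem[BGJ$^+$24]{BGJLR}
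A.~S. Bandeira, S.~Gopi, H.~Jiang, K.~Lucca, and T.~Rothvoss.
A Geometric Perspective on the Injective Norm of Sums of Random Tensors.
arXiv:2411.10633, 2024.

\bibitem[Bha97]{Bha}
R.~Bhatia.
\emph{Matrix Analysis}. Springer, 1997.

\bibitem[BLM13]{BLM}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}.
Oxford University Press, 2013.

\bibitem[BNR12]{BNR}
J.~Bri\"et, A.~Naor, and O.~Regev.
Locally Decodable Codes and the Failure of Cotype for Projective Tensor Products.
arXiv:1208.0539, 2012.

\bibitem[Boe24]{Boe}
M.~T. Boedihardjo.
Injective Norm of Random Tensors with Independent Entries.
arXiv:2412.21193, 2024.

\bibitem[DW26]{DW}
G.~Dai and K.~Wang.
Sharp Injective Norm Bounds for Inhomogeneous Gaussian Tensors and Sparse Extensions.
arXiv:2611.02813, 2026.

\bibitem[GR07]{GR}
O.~Gu\'edon and M.~Rudelson.
$L_p$-moments of Random Vectors via Majorizing Measures.
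\emph{Advances in Mathematics}, 208(2):798--823, 2007.

\bibitem[Lat06]{Lat}
R.~Lata{\l}a.
Estimates of Moments and Tails of Gaussian Chaoses.
\emph{Annals of Probability}, 34(6):2315--2331, 2006.

\bibitem[Liu11]{Liu}
Y.-K. Liu.
Universal Low-rank Matrix Recovery from Pauli Measurements.
In \emph{Advances in Neural Information Processing Systems}, 2011.

\bibitem[LPP91]{LPP}
F.~Lust-Piquard and G.~Pisier.
Non Commutative Khintchine and Paley Inequalities.
\emph{Arkiv f\"or Matematik}, 29:241--260, 1991.

\bibitem[MZ11]{MZ}
A.~Magen and A.~Zouzias.
Low Rank Matrix-valued Chernoff Bounds and Approximate Matrix Multiplication.
In \emph{Proceedings of the ACM-SIAM Symposium on Discrete Algorithms (SODA)}, 2011.

\bibitem[Nay99]{Nay}
A.~Nayak.
Optimal Lower Bounds for Quantum Automata and Random Access Codes.
In \emph{Proceedings of the Symposium on Foundations of Computer Science (FOCS)}, pages 369--376, 1999.

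\bibitem[RV07]{RV}
M.~Rudelson and R.~Vershynin.
Sampling from Large Matrices: An Approach through Geometric Functional Analysis.
\emph{Journal of the ACM}, 54(4):21, 2007.

\bibitem[Sar06]{Sar}
T.~Sarl\'os.
Improved Approximation Algorithms for Large Matrices via Random Projections.
In \emph{Proceedings of the Symposium on Foundations of Computer Science (FOCS)}, pages 143--152, 2006.

\bibitem[TJ74]{TJ}
N.~Tomczak-Jaegermann.
The Moduli of Smoothness and Convexity and the Rademacher Averages of Trace Classes $S_p$ $(1\leq p<\infty)$.
\emph{Studia Mathematica}, 50:163--182, 1974.

\bibitem[Tro12]{Tro12}
J.~A. Tropp.
User-Friendly Tail Bounds for Sums of Random Matrices.
\emph{Foundations of Computational Mathematics}, 12(4):389--434, 2012.

\bibitem[Tro15]{Tro15}
J.~A. Tropp.
An Introduction to Matrix Concentration Inequalities.
\emph{Foundations and Trends in Machine Learning}, 8(1--2):1--230, 2015.

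\end{thebibliography}
}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{theorem}{0}
\setcounter{equation}{0}

Throughout the Appendix $m$ is a sufficiently large even integer, $D=2^{m+1}$ and $K=m^{20}$. We set
\[
\cA=\{\pm1\}^{m/2}\times[2^{m/2}],\qquad\phi(\sigma,j)=\sigma,\qquad N=|\cA|=2^m .
\]
We choose the matrices $P_a$ first and the matrices $R_a$ afterwards. The following covering lemma is the standard multiplicative weights argument; compare~\cite{ACHKN}.

\begin{lemma}\label{lem:net}
For every $0<\eta\leq1$ there is a set $\mathcal N_\eta$ of at most $2^{6m^2/\eta^2}$ density matrices with the following property. For every unit vector $u\in\RR^D$ there is $\rho\in\mathcal N_\eta$ such that $|\ip{u}{W_wu}-\tr\rho W_w|\leq\eta$ for all $w\in\FF_2^{2m}$.
\end{lemma}
\begin{proof}
Fix $u$. For a symmetric matrix $H$ let $\rho_H=e^H/\tr e^H$ and $\Phi(H)=\ln\tr e^H-\ip{u}{Hu}$. Then $\Phi\geq0$ and $\Phi(0)=\ln D\leq m$. Start with $H=0$. As long as some $W=\pm W_w$ satisfies $\ip{u}{Wu}-\tr\rho_HW>\eta$, replace $H$ by $H+\eta W$.

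The eigenvalues of $W$ are $\pm1$. By the Golden--Thompson inequality $\tr e^{X+Y}\leq\tr(e^Xe^Y)$ (see~\cite{Bha}) and Hoeffding's lemma,
\[
\tr e^{H+\eta W}\ \leq\ \tr e^H\cdot\tr\big(\rho_He^{\eta W}\big)\ \leq\ \tr e^H\cdot\exp\big(\eta\tr\rho_HW+\eta^2/2\big).
\]
So each step decreases $\Phi$ by at least $\eta^2/2$. The process stops after at most $2m/\eta^2$ steps, and the final $\rho_H$ has the required property. Let $\mathcal N_\eta$ consist of all $\rho_H$ such that $H/\eta$ is a sum of at most $2m/\eta^2$ matrices $\pm W_w$. Its size is at most $(2\cdot4^m+1)^{2m/\eta^2}\leq2^{6m^2/\eta^2}$.
\end{proof}

\begin{lemma}\label{lem:pauli}
There are $w_a\in\FF_2^{2m}$, $a\in\cA$, such that the matrices $P_a=W_{w_a}$ satisfy part (ii) of Lemma~\ref{lem:family} and
\begin{equation}\label{eq:weak}
\sum_{a\in\cA}\ip{x}{P_ay}^2\ \leq\ m^4\norm{x}^2\norm{y}^2\qquad\text{for all }x,y\in\RR^D .
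\end{equation}
\end{lemma}
\begin{proof}
Choose the $w_a$ independently and uniformly. We show that each of the two properties holds with probability $1-o(1)$.

Let $h_0=\lfloor m/4\rfloor$. Fix $v_1,\dots,v_{h_0}\in\FF_2^{2m}$ and $\sigma\in\{\pm1\}^{m/2}$. A uniform $w$ satisfies the $h_0$ homogeneous linear equations $[w,v_\ell]=0$ with probability at least $2^{-m/4}$. There are $2^{m/2}$ indices $a$ with $\phi(a)=\sigma$, so the probability that none of the corresponding $w_a$ satisfies them is at most $\exp(-2^{m/4})$. The number of choices of $v_1,\dots,v_{h_0}$ and $\sigma$ is at most $2^{m^2}$. Hence, with probability $1-o(1)$, a suitable $a$ exists for all of these choices at once. On this event we obtain part (\textit{ii}) by choosing $a_1,a_2,\dots$ in turn: at each step we let the $v_\ell$ be the vectors $w_{a_\ell}$ chosen so far, padded with zeros.

We turn to Ineq.~\eqref{eq:weak}. Fix $\eta=2^{-j-1}$ with $j\in[m]$, and fix $\rho\in\mathcal N_\eta$. By Ineq.~\eqref{eq:parseval} and Markov's inequality, the number of $a$ with $|\tr\rho P_a|>\eta$ is a binomial random variable with mean at most $N2^{-m}\eta^{-2}=\eta^{-2}$. By the Chernoff bound, a binomial variable exceeds $s$ with probability at most $2^{-s}$ whenever $s$ is at least six times its mean. Take $s=7m^2/\eta^2$. A union bound shows that, with probability at least $1-m2^{-m^2}$, this count is at most $7m^2/\eta^2$ for all $m$ values of $\eta$ and all $\rho\in\mathcal N_\eta$.

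Assume this event and let $u$ be a unit vector. By Lemma~\ref{lem:net}, at most $7m^2/\eta^2$ indices $a$ satisfy $|\ip{u}{P_au}|>2\eta$. Thus the indices with $2\eta<|\ip{u}{P_au}|\leq4\eta$ contribute at most $112m^2$ to $\sum_a\ip{u}{P_au}^2$. These $m$ ranges cover $(2^{-m},1]$, and the remaining indices contribute at most $N4^{-m}\leq1$. Therefore
\[
\sum_a\ip{u}{P_au}^2\ \leq\ 112m^3+1\ \leq\ m^4 .
\]
Since the $P_a$ are symmetric, Ineq.~\eqref{eq:weak} follows as noted after~\eqref{eq:dual}.
\end{proof}

The Pauli matrices alone cannot give a constant bound in Ineq.~\eqref{eq:weak}, since by part (\textit{ii}) there are $\lfloor m/4\rfloor$ distinct indices whose matrices have a common eigenvector. The next lemma reduces the bound to $1+o(1)$, using a factor of dimension only polynomial in $m$.

\begin{lemma}\label{lem:tags}
Let $P_a$ be the matrices of Lemma~\ref{lem:pauli}. There are unit vectors $p_a,q_a\in\RR^K$, $a\in\cA$, such that
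\[
A(\alpha):=\sum_{a\in\cA}\alpha_a\,P_a\otimes p_aq_a^\top\qquad\text{satisfies}\qquad\norm{A(\alpha)}\leq\big(1+4m^{-2}\big)\norm{\alpha}
\]
for every $\alpha\in\RR^{\cA}$.
\end{lemma}
\begin{proof}
Set $\mu=m^{-9}$ and $s_0=m^6$. Call a family of unit vectors \emph{incoherent} if the inner product of any two distinct members is at most $\mu$ in absolute value. By Gershgorin's theorem applied to the Gram matrix, a matrix $V$ whose columns are $s$ members of an incoherent family satisfies
\begin{equation}\label{eq:gersh}
\norm{V}^2\ \leq\ 1+s\mu .
\end{equation}
By Hoeffding's inequality, $N$ independent uniform vectors from $\{\pm K^{-1/2}\}^K$ fail to be incoherent with probability at most $N^2\exp(-K\mu^2/2)=4^me^{-m^2/2}=o(1)$. Fix an incoherent family $(q_a)$. Let $p_a=K^{-1/2}\sum_{j\leq K}\xi_{aj}e_j$, where the $\xi_{aj}$ are independent uniform signs. With probability $1-o(1)$ the family $(p_a)$ is incoherent too.

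\medskip\noindent\emph{Flat vectors with large support.}
Call $f\in\RR^\cA$ \emph{$s$-flat} if it has exactly $s$ non-zero entries, each equal to $\pm s^{-1/2}$. Fix such an $f$ with $s\geq s_0$. Then
\[
A(f)=\sum_{a,j}\xi_{aj}B_{aj},\qquad\text{where }B_{aj}=K^{-1/2}f_a\,P_a\otimes e_jq_a^\top .
\]
We estimate the two variances of Lemma~\ref{lem:series}. Since $P_a^2=I$,
\[
\sum_{a,j}B_{aj}B_{aj}^\top=\frac1K\,I\qquad\text{and}\qquad\sum_{a,j}B_{aj}^\top B_{aj}=I\otimes\frac1s\sum_{a:\,f_a\neq0}q_aq_a^\top .
\]
By Ineq.~\eqref{eq:gersh} the second matrix has norm at most $1/s+\mu\leq2m^{-6}$, and the first has smaller norm than this bound. Since $\ln(2DK)\leq m$, Lemma~\ref{lem:series}~(\textit{i}) gives $\EE\norm{A(f)}\leq2m^{-5/2}$.

Next let $x=\sum_jx_j\otimes e_j$ and $y=\sum_iy_i\otimes e_i$ be unit vectors in $\RR^D\otimes\RR^K$. By the Cauchy--Schwarz inequality and $\norm{q_a}=1$,
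\[
\ip{x}{B_{aj}y}^2=\frac{f_a^2}{K}\Big(\sum_i\ip{q_a}{e_i}\ip{x_j}{P_ay_i}\Big)^2\ \leq\ \frac1{sK}\sum_i\ip{x_j}{P_ay_i}^2 .
\]
Summing over $a$ and $j$ and using Ineq.~\eqref{eq:weak}, we get
\[
\sum_{a,j}\ip{x}{B_{aj}y}^2\ \leq\ \frac{m^4}{sK}\sum_{i,j}\norm{x_j}^2\norm{y_i}^2\ =\ \frac1{sm^{16}} .
\]
Lemma~\ref{lem:series}~(\textit{ii}) with $\theta=m^{-5/2}$ now yields
\[
\Prob{\norm{A(f)}>3m^{-5/2}}\ \leq\ \exp(-sm^{11}/8).
\]
There are at most $(2N)^s\leq e^{sm}$ vectors that are $s$-flat, and $\sum_{s\geq s_0}\exp(sm-sm^{11}/8)=o(1)$. We may therefore fix an incoherent family $(p_a)$ such that
\begin{equation}\label{eq:flat}
\norm{A(f)}\ \leq\ 3m^{-5/2}\qquad\text{for every $s\geq s_0$ and every $s$-flat $f$}.
\end{equation}

\noindent\emph{Vectors with small support.}
Let $g\in\RR^\cA$ be supported on a set $S$ with $|S|\leq s_0$. Let $U$ and $V$ be the matrices with columns $(p_a)_{a\in S}$ and $(q_a)_{a\in S}$. Then
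\[
A(g)=(I\otimes U)\Big(\sum_{a\in S}g_a\,P_a\otimes e_ae_a^\top\Big)(I\otimes V)^\top .
\]
The middle factor is a direct sum of the matrices $g_aP_a$, so its norm is $\max_a|g_a|$. By Ineq.~\eqref{eq:gersh},
\begin{equation}\label{eq:sparse}
\norm{A(g)}\ \leq\ (1+s_0\mu)\max_a|g_a|\ =\ (1+m^{-3})\max_a|g_a| .
\end{equation}

\noindent\emph{General vectors.}
Let $\norm{\alpha}=1$. Order the coordinates so that their absolute values are $\alpha_1^*\geq\dots\geq\alpha_N^*$, and set $\alpha^*_{N+1}=0$. Let $f^{(s)}$ be the $s$-flat vector that is supported on the first $s$ coordinates in this order and has the signs of $\alpha$ there (a zero counts as positive). Then
\[
\alpha=\sum_{s=1}^N\lambda_sf^{(s)},\qquad\text{where }\lambda_s=\sqrt s\,(\alpha_s^*-\alpha_{s+1}^*)\geq0 .
\]
Summation by parts and the Cauchy--Schwarz inequality give
\[
\sum_s\lambda_s=\sum_s\alpha_s^*\big(\sqrt s-\sqrt{s-1}\big)\ \leq\ \Big(\sum_{s=1}^N\frac1s\Big)^{1/2}\ \leq\ \sqrt m .
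\]
The vector $g=\sum_{s<s_0}\lambda_sf^{(s)}$ has fewer than $s_0$ non-zero entries, each at most $\alpha_1^*\leq1$ in absolute value. Applying Ineq.~\eqref{eq:sparse} to $g$ and Ineq.~\eqref{eq:flat} to the remaining terms, we conclude that
\[
\norm{A(\alpha)}\ \leq\ 1+m^{-3}+\sqrt m\cdot3m^{-5/2}\ \leq\ 1+4m^{-2}.\qedhere
\]
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:family}}

Take $P_a$ from Lemma~\ref{lem:pauli}, so that part (\textit{ii}) holds. Take $p_a$ and $q_a$ from Lemma~\ref{lem:tags}, and define
\[
R_a=\begin{pmatrix}0&p_aq_a^\top\\ q_ap_a^\top&0\end{pmatrix},\qquad z_a=\frac1{\sqrt2}\begin{pmatrix}p_a\\q_a\end{pmatrix}.
\]
Then $R_a$ is symmetric, $\norm{z_a}=1$ and $R_az_a=z_a$. Since the $P_a$ are symmetric, after reordering coordinates we have
\[
\sum_a\alpha_a\,P_a\otimes R_a=\begin{pmatrix}0&A(\alpha)\\A(\alpha)^\top&0\end{pmatrix}.
\]
Hence
\begin{equation}\label{eq:final}
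\Big\|\sum_a\alpha_a\,P_a\otimes R_a\Big\|^2=\norm{A(\alpha)}^2\ \leq\ (1+4m^{-2})^2\norm{\alpha}^2\ \leq\ \Big(1+\frac1m\Big)\norm{\alpha}^2 .
\end{equation}
By~\eqref{eq:dual} this is part (\textit{i}). \qed

\subsection*{Proof of Theorem~\ref{thm:main}}

Let $m$ be the largest even integer with $2^{2m+1}\leq d$, so that $m=\Theta(\log d)$. Set
\[
h=\Big\lfloor\frac{m}{\log(2K)}\Big\rfloor,\qquad n=\frac{hm}2,\qquad\mathcal H=\RR^D\otimes(\RR^{2K})^{\otimes h}.
\]
Then $h\leq m/4$ and $n=\Theta(m^2/\log m)=\Theta(\log^2d/\log\log d)$. Also $\dim\mathcal H\leq2^{m+1}\cdot2^m\leq d$, so it is enough to construct the tensors on $\mathcal H$.

For $\ell\in[h]$ and $a\in\cA$, let $Q_{\ell,a}$ be the operator on $\mathcal H$ that acts as $P_a$ on $\RR^D$, as $R_a$ on the $\ell$-th copy of $\RR^{2K}$, and as the identity on the other copies. A Kronecker product with the identity does not change the spectral norm. So by Ineq.~\eqref{eq:final} and~\eqref{eq:dual}, for each $\ell$,
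\begin{equation}\label{eq:Q}
\sum_{a\in\cA}\ip{x}{Q_{\ell,a}y}^2\ \leq\ 1+\frac1m\qquad\text{for all unit vectors }x,y\in\mathcal H .
\end{equation}
We index the $n$ tensors by the pairs $(\ell,i)\in[h]\times[m/2]$. Write $\phi_i(a)$ for the $i$-th sign of $\phi(a)$, and let $T_{\ell,i}$ be the symmetrization of the form
\[
(x_1,x_2,x_3,x_4)\ \longmapsto\ \frac{m}{m+1}\sum_{a\in\cA}\phi_i(a)\,\ip{x_1}{Q_{\ell,a}x_2}\,\ip{x_3}{Q_{\ell,a}x_4}.
\]
The Cauchy--Schwarz inequality and Ineq.~\eqref{eq:Q} give $\norm{T_{\ell,i}}\leq1$.

Now let $\sigma=(\sigma_{\ell,i})$ be an arbitrary array of signs, with rows $\sigma_1,\dots,\sigma_h\in\{\pm1\}^{m/2}$. By Lemma~\ref{lem:family}~(\textit{ii}) there are $a_1,\dots,a_h$ with $\phi(a_\ell)=\sigma_\ell$ such that the matrices $P_{a_\ell}$ commute. Being symmetric involutions, they have a common unit eigenvector $u\in\RR^D$, with eigenvalues $\pm1$. Define
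\[
x_\sigma=u\otimes z_{a_1}\otimes\dots\otimes z_{a_h}.
\]
For each $\ell$ we have $Q_{\ell,a_\ell}x_\sigma=\pm x_\sigma$, and so $\ip{x_\sigma}{Q_{\ell,a_\ell}x_\sigma}^2=1$. By Ineq.~\eqref{eq:Q}, the terms $\ip{x_\sigma}{Q_{\ell,a}x_\sigma}^2$ with $a\neq a_\ell$ sum to at most $1/m$. Since $\phi_i(a_\ell)=\sigma_{\ell,i}$, it follows that
\[
\sigma_{\ell,i}\,T_{\ell,i}(x_\sigma)\ \geq\ \frac{m}{m+1}\Big(1-\frac1m\Big)\ \geq\ 1-\frac2m .
\]
This is Ineq.~\eqref{eq:code}. For the last claim of the theorem, evaluate $\sum_i\alpha_iT_i$ at $x_\sigma$, where $\sigma_i$ is the sign of $\alpha_i$. \qed

\end{document}
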